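# A short proof of the Aomoto–Machida formulas for hypersphere arrangements

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aomoto and Machida expressed the class of the standard volume form in the twisted de Rham cohomology of a hypersphere arrangement, and its Gauss–Manin derivative, in terms of Cayley–Menger minors. We prove both formulas, for any number of spheres, by one integration by parts and a telescoping sum. The proof gives explicit primitives and needs weaker hypotheses. The first formula turns out to need no general position assumption at all.

## 1. The theorem

### Notation

Let $n,m\ge1$. On $\mathbb C^n$ put $(x,y)=\sum x_iy_i$, $Q(x)=(x,x)$ and $\varpi=dx_1\wedge\dots\wedge dx_n$. For $1\le j\le m$ let
$$f_j(x)=Q(x-c_j)-r_j^2,\qquad c_j\in\mathbb C^n,\quad r_j^2\in\mathbb C,$$
and put $\rho_{jk}^2=Q(c_j-c_k)$. Fix exponents $\lambda_j\in\mathbb C$ and set
$$\Phi=\prod_j f_j^{\lambda_j},\qquad \lambda_\infty=\sum_j\lambda_j,\qquad L=\lambda_\infty+n .$$

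The differential $\nabla=d+d\log\Phi\,\wedge$ acts on rational forms with poles only on the spheres $f_j=0$. We write $\sim$ for equality modulo $\nabla$-exact forms. Let $\delta$ be the differential with respect to the parameters $c_j,r_j^2$. The Gauss–Manin derivative of $\varpi$ is
$$\nabla_B\varpi=(\delta\log\Phi)\,\varpi .$$

A set $J\subset\{1,\dots,m\}$ is *admissible* if $1\le|J|\le n+1$. We write $f_J=\prod_{j\in J}f_j$, and we write $J+k$ and $J-k$ for adding and removing an element.

The Cayley–Menger matrix $B$ is the symmetric matrix with indices $0,\star,1,\dots,m$ and zero diagonal whose $(0,\star)$ and $(0,j)$ entries are $1$, whose $(\star,j)$ entry is $r_j^2$, and whose $(j,k)$ entry is $\rho_{jk}^2$. Its minor with rows $I$ and columns $I'$ is $B\binom{I}{I'}$, and $B(I)=B\binom II$. We abbreviate
$$B_K=B(0\,K),\qquad b_k^K=\frac1{B_K}\,B\binom{0\ \ \star\ \ K-k}{0\ \ k\ \ K-k}\quad(k\in K).$$

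The formulas have three ingredients. The first is the coefficient
$$\kappa_J=\frac{\prod_{j\in J}\lambda_j}{\prod_{s=1}^{|J|-1}(L-s)}.$$
The second is the function $W_K$, called $W_0(K)$ in [2]:
$$W_j=\frac{2r_j^2}{f_j},\qquad W_K=\frac1{f_K}\left(B(0\star K)-\sum_{k\in K}B\binom{0\ \ \star\ \ K-k}{0\ \ k\ \ K-k}f_k\right)\quad(|K|\ge2).$$
The third is a 1-form $\theta_K$ on the parameter space. We put $\theta_j=-\frac12\,\delta\log r_j^2$, and for $|K|=p\ge2$,
$$\theta_K=(-1)^p\sum_{\{j,k\}\subset K}\frac12\,\delta\log\rho_{jk}^2\ \sum_{\mu}\ \prod_{s=1}^{p-2}b_{\mu_s}^{\{j,k,\mu_1,\dots,\mu_s\}},$$
where $\mu$ runs over the orderings of $K-j-k$. Grouping the terms by the last entry of $\mu$ gives the equivalent definition
$$\theta_{jk}=\tfrac12\,\delta\log\rho_{jk}^2,\qquad \theta_K=-\sum_{k\in K}b_k^K\,\theta_{K-k}\quad(|K|\ge3).\tag{1}$$
The product $\theta_jW_j=-\delta(r_j^2)/f_j$ makes sense even when $r_j=0$.

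**Theorem.** *Assume that $L\notin\{1,\dots,n\}$ and that $B_J\ne0$ for all admissible $J$. Then, with sums over all admissible $J$,*
$$(2\lambda_\infty+n)\,\varpi\ \sim\ \sum_J(-1)^{|J|}\,\kappa_J\,W_J\,\varpi,\tag{I}$$
$$\nabla_B\varpi\ \sim\ \sum_J\kappa_J\,\theta_J\,W_J\,\varpi.\tag{II}$$

### Previous work

Formulas (I) and (II) are the main results of Aomoto and Machida [2], following the announcement [1]. They are Theorems 1 and 2 of [2] for $m=n+1$, and Theorems 3 and 4 for $m\ge n+1$. In the notation of [2], $c_j=-\alpha_j$ and $\delta=d_B$.

That paper assumes real spheres with $B_J\neq0$ and $(-1)^{|J|-1}B(0\star J)>0$ for admissible $J$. It also assumes $\lambda_j\notin\mathbb Z_{\ge0}$ and $2\lambda_\infty\notin\mathbb Z_{\le0}$. These conditions imply ours. The formulas are applied to volumes in [3], and a degenerate arrangement is studied in [4].

The only earlier proof I know is the one in §§3–6 of [2], which runs through the statements numbered 11 to 43. It puts the centres in triangular form and builds a hierarchy of contiguity relations. It then identifies the coefficients in (I) and (II) separately, using determinant identities. A further argument treats $m>n+1$.

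### What is new

1. The proof below consists of three short lemmas and a telescoping sum. It treats all $m$ at once, and obtains (I) as a special case of (II). It uses no basis or dimension formula for the cohomology, no twisted cycles and no normal form.
2. Both formulas are proved as identities of rational functions with explicit primitives, namely (9) and (10). The hypotheses only ask that the denominators in the formulas do not vanish.
3. Formula (I) holds for every arrangement, however degenerate. This is shown in §6, which is not needed for the Theorem.

Two ideas have antecedents. The vector field in Lemma 2 is an infinitesimal conformal transformation tangent to some of the spheres. Tangent fields are a standard way to avoid double poles when integrating Feynman integrals by parts [5], and conformal fields are used for this purpose in [6]. Also, identity (7) is a vector form of Lemma 42 of [2]. Everything we use is proved below.

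## 2. The geometric meaning of the minors

For admissible $J$, let $A_J$ be the affine span of the centres $c_j$ with $j\in J$, and let $T_J$ be its direction space. Fix $i\in J$. Subtracting row and column $i$ from the other rows and columns indexed by $J$ gives the classical formula
$$B_J=-\det\big(-2(c_j-c_i,\,c_k-c_i)\big)_{j,k\in J-i}.$$
Since $B_J\ne0$, the space $T_J$ has dimension $|J|-1$ and the bilinear form is nondegenerate on it.

Let $y_J(x)$ be the component of $x-c_i$ orthogonal to $T_J$. This affine map does not depend on $i$, and it vanishes on $A_J$. In particular, $y_J=0$ when $|J|=n+1$.

Suppose that $J$ and $K=J+k$ are admissible, and put $h=y_J(c_k)$. Replacing $c_k-c_i$ by $h$ in the Gram determinant for $B_K$ gives the first formula below, so $Q(h)\neq0$. The second formula is the Gram–Schmidt step:
$$B_K=-2Q(h)B_J,\qquad y_K=y_J-(h,y_J)\,e_k^K,\qquad\text{where } e_k^K:=\frac h{Q(h)}.\tag{2}$$
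By construction,
$$e_k^K\in T_K,\qquad e_k^K\perp T_{K-k},\qquad (e_k^K,\,c_k-c_i)=1\quad(i\in K-k).\tag{3}$$

**Lemma 1.** *For admissible $K$ we have $\sum_{j\in K}b_j^K=1$, so the point $o_K=\sum_{j\in K} b_j^Kc_j$ lies in $A_K$. There are polynomials $g_K=Q(x-o_K)+\mathrm{const}$ such that:*

*(a) $g_K(c_j)=r_j^2$ for $j\in K$;*

*(b) $W_K=-B_K\,g_K/f_K$ if $|K|\ge2$;*

*(c) for $K=J+k$ and $h$ as above, $o_K-o_J\perp T_J$ and $g_J-g_K=2b_k^K\,(h,y_J)$.*

*Proof.* Let $M$ be the principal submatrix of $B$ with indices $0,K$. Let $s$ be the column $(1,(r_j^2)_{j\in K})^{\mathsf T}$. By Cramer's rule, $M^{-1}s=(t,(b_j^K)_{j\in K})^{\mathsf T}$ for some number $t$. Define
$$g_K(x)=t+\sum_{j\in K}b_j^K\,Q(x-c_j).$$
The equations $M(M^{-1}s)=s$ say exactly that $\sum b_j^K=1$ and that (a) holds. In particular, $g_K$ has the stated form.

The Schur complement formula gives
$$B(0\star K)=-B_K\,s^{\mathsf T}M^{-1}s=-B_K\Big(t+\sum_j b_j^Kr_j^2\Big).$$
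Substituting this into the definition of $W_K$ gives (b).

The function $g_J-g_K$ is affine with gradient $2(o_K-o_J)$, and it vanishes on $A_J$ by (a). Hence $o_K-o_J\perp T_J$. As $o_J\in A_J$, it follows that
$$o_K-o_J=y_J(o_K)=\sum_{j\in K}b_j^K\,y_J(c_j)=b_k^K\,h .$$
Thus $g_J-g_K=2b_k^K(h,x-c_i)=2b_k^K(h,y_J)$. ∎

Geometrically, $g_K=0$ is the sphere centred in $A_K$ that is orthogonal to the spheres indexed by $K$.

## 3. One integration by parts

For a rational vector field $\xi$ with poles only on the spheres, put
$$D\xi=\operatorname{div}\xi+\sum_k\lambda_k\frac{\xi(f_k)}{f_k}.$$
Then $(D\xi)\,\varpi=\nabla(\iota_\xi\varpi)\sim0$.

For admissible $J$ and a vector $v$ independent of $x$, define
$$Y_J=\frac{2B_J\,y_J}{f_J},\qquad \Xi_J(v)=\frac{B_J}{f_J}\big(\ell\operatorname{grad}g_J-g_J\operatorname{grad}\ell\big),\quad\text{where }\ell=(v,y_J).$$

**Lemma 2.** *If $1\le|J|=p\le n$, then*
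$$D\,\Xi_J(v)=(L-p)\,(v,Y_J)+\sum_{k\notin J}\lambda_k\Big[\,b_k^{J+k}\,(v,Y_{J+k})+(v,e_k^{J+k})\,W_{J+k}\Big].\tag{4}$$

*Proof.* Let $\xi=\ell\operatorname{grad}g_J-g_J\operatorname{grad}\ell$. Then $\operatorname{div}\xi=\ell\,\Delta g_J-g_J\,\Delta\ell=2n\ell$. Taylor's formula at $x$ gives, for every $k$,
$$(\operatorname{grad}g_J,\,x-c_k)=g_J-g_J(c_k)+f_k+r_k^2,\qquad(\operatorname{grad}\ell,\,x-c_k)=\ell-\ell(c_k).$$
Since $\operatorname{grad}f_k=2(x-c_k)$, we get
$$\xi(f_k)=2\ell f_k+2P_k,\qquad P_k:=\ell(c_k)\,g_J-\big(g_J(c_k)-r_k^2\big)\,\ell .$$
For $k\in J$ we have $\ell(c_k)=0$ and $g_J(c_k)=r_k^2$, so $P_k=0$. Therefore
$$D\Big(\frac\xi{f_J}\Big)=\frac{D\xi-2p\,\ell}{f_J}=\frac{2(L-p)\,\ell}{f_J}+\sum_{k\notin J}\lambda_k\frac{2P_k}{f_{J+k}}.\tag{5}$$

Now let $k\notin J$, and write $K=J+k$, $h=y_J(c_k)$ and $b=b_k^K$. Lemma 1 gives $g_J=g_K+2b(h,y_J)$, and hence $g_J(c_k)-r_k^2=2b\,Q(h)$. Also $\ell(c_k)=(v,h)$. Using (2), we find
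$$P_k=(v,h)\,g_K-2b\big[Q(h)(v,y_J)-(v,h)(h,y_J)\big]=Q(h)\big[(v,e_k^K)\,g_K-2b\,(v,y_K)\big].$$
Since $2B_JQ(h)=-B_K$, Lemma 1(b) turns this into
$$\frac{2B_JP_k}{f_K}=(v,e_k^K)\,W_K+b\,(v,Y_K).$$
Multiplying (5) by $B_J$ gives (4). ∎

## 4. The forms $\theta_K$

Identity (4) is linear in $v$, so we may take $v$ to be a vector-valued 1-form on the parameter space. The $Y$-terms will telescope if we choose
$$v_j=\delta c_j,\qquad v_K=-\sum_{k\in K}b_k^K\,v_{K-k}\quad(|K|\ge2).\tag{6}$$
The next lemma identifies the resulting coefficient of $W_K$.

**Lemma 3.** *For admissible $K$ with $|K|\ge2$,*
$$\theta_K=-\sum_{k\in K}(v_{K-k},\,e_k^K).$$

*Proof.* Call the right side $\tau_K$. We check that it satisfies (1).

For $K=\{j,k\}$ we have $e_k^K=-e_j^K=(c_k-c_j)/\rho_{jk}^2$. So
$$\tau_{jk}=\frac{(c_j-c_k,\ \delta c_j-\delta c_k)}{\rho_{jk}^2}=\theta_{jk}.$$

Let $|K|\ge3$. With sums over ordered pairs of distinct $k,l\in K$, the definitions give
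$$\tau_K=\sum_{k\ne l}\big(v_{K-k-l},\ b_l^{K-k}e_k^K\big),\qquad -\sum_kb_k^K\tau_{K-k}=\sum_{k\ne l}\big(v_{K-k-l},\ b_k^Ke_l^{K-k}\big).$$
It therefore suffices to prove
$$b_l^{K-k}\,e_k^K+b_k^{K-l}\,e_l^K=b_k^K\,e_l^{K-k}+b_l^K\,e_k^{K-l}.\tag{7}$$

Fix $i\in K-k-l$. Both sides of (7) lie in $T_K$ and are orthogonal to $T_{K-k-l}$. So it is enough to compare their products with $c_k-c_i$ and with $c_l-c_i$. By symmetry we need only treat $c_k-c_i$.

By (3), the left side gives $b_l^{K-k}$. With $e=e_l^{K-k}$, the right side gives
$$b_k^K\,(e,c_k-c_i)+b_l^K=(e,\,o_K-c_i)=(e,\,o_{K-k}-c_i)=b_l^{K-k}.$$
The outer equalities come from expanding $o_K$ and $o_{K-k}$ and using (3). The middle one holds because $o_K-o_{K-k}\perp T_{K-k}$, by Lemma 1(c). ∎

## 5. Proof of the Theorem

**Formula (II).** For $1\le p\le n+1$ put
$$R_p=\sum_{|J|=p}\kappa_J\,(v_J,Y_J),\qquad S_p=\sum_{|J|=p}\kappa_J\,\theta_J\,W_J .$$
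Then $R_{n+1}=0$, because $y_J=0$ for $|J|=n+1$.

Since $B_{\{j\}}=-1$, we have $Y_j=-2(x-c_j)/f_j$. Also $\delta f_j=-2(x-c_j,\delta c_j)-\delta(r_j^2)$. Hence
$$\delta\log\Phi=R_1+S_1.\tag{8}$$

Let $1\le p\le n$. Take $v=v_J$ in (4), multiply by $\kappa_J/(L-p)$, and sum over all $J$ with $|J|=p$. Collect the terms with the same $K=J+k$, using $\kappa_J\lambda_k/(L-p)=\kappa_K$. By (6) and Lemma 3, the result is
$$D\Big(\sum_{|J|=p}\frac{\kappa_J}{L-p}\,\Xi_J(v_J)\Big)=R_p-R_{p+1}-S_{p+1}.$$
Summing over $p$ and using (8), we obtain
$$\boxed{\ \delta\log\Phi-\sum_J\kappa_J\,\theta_J\,W_J=D\,\Xi,\qquad \Xi:=\sum_{1\le|J|\le n}\frac{\kappa_J}{L-|J|}\,\Xi_J(v_J).\ }\tag{9}$$
This proves (II).

**Formula (I).** Evaluate the 1-forms in (9) on the dilation field $E$ of the parameter space, defined by $Ec_j=c_j$ and $E(r_j^2)=2r_j^2$.

We have $\theta_j(E)=-1$ and $\theta_{jk}(E)=1$. By (1) and $\sum_k b_k^K=1$, it follows that $\theta_J(E)=(-1)^{|J|}$ for all admissible $J$.

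By homogeneity, $Ef_j=2f_j-(x,\operatorname{grad}f_j)$. So $E\log\Phi=2\lambda_\infty+n-D(x)$, where $x$ denotes the Euler vector field. Thus
$$2\lambda_\infty+n-\sum_J(-1)^{|J|}\,\kappa_J\,W_J=D\big(x+\Xi(E)\big).\tag{10}$$
This proves (I). ∎

## 6. Complement: degenerate arrangements

The functions $W_J$ are defined for every arrangement. We show that the primitive in (10) is too.

**Corollary.** *If $L\notin\{1,\dots,n\}$, then (I) holds for arbitrary $c_j\in\mathbb C^n$ and $r_j^2\in\mathbb C$.*

*Proof.* It suffices to show that $f_J\,\Xi_J(v_J(E))$ is a polynomial in $x$ and the parameters. For then (10), multiplied by $(f_1\cdots f_m)^2$, is an identity between polynomials. It holds on the dense set where all admissible $B_J$ are nonzero, and therefore everywhere.

Let $|J|=p$. By (6) and induction, $(-1)^{p-1}v_J(E)\in A_J$. Every point of $A_J$ has component $-y_J(0)$ orthogonal to $T_J$. So the function $\ell$ in the definition of $\Xi_J(v_J(E))$ is
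$$\ell(x)=(-1)^p\,\big(y_J(0),y_J(x)\big).$$

Take $M$ and $s$ as in Lemma 1, for the set $J$, and put $u(x)=(1,(Q(x-c_j))_{j\in J})^{\mathsf T}$. Then $u(x)^{\mathsf T}M^{-1}s=g_J(x)$.

Apply the same construction with $Q(c_j)$ in place of $r_j^2$. It shows that $u(x)^{\mathsf T}M^{-1}u(0)-Q(x)$ is an affine function that vanishes on $A_J$ and has gradient $-2o$ for some $o\in A_J$. Hence $o\perp T_J$, so $o=-y_J(0)$, and this function equals $2(-1)^p\ell(x)$.

The Schur complement formula now gives
$$\det\begin{pmatrix}M&u(0)&s\\ u(x)^{\mathsf T}&Q(x)&0\\ u(z)^{\mathsf T}&Q(z)&0\end{pmatrix}=2(-1)^pB_J\,\big(\ell(x)\,g_J(z)-g_J(x)\,\ell(z)\big).$$
The left side is a polynomial in $x$, $z$ and the parameters. The gradient of the right side in $z$, taken at $z=x$, is $2(-1)^pf_J\,\Xi_J(v_J(E))$. ∎

## References

1. K. Aomoto and Y. Machida, *Some problems of hypergeometric integrals associated with hypersphere arrangement*, Proc. Japan Acad. Ser. A **91** (2015), 77–81.
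2. K. Aomoto and Y. Machida, *Hypergeometric integrals associated with hypersphere arrangements and Cayley–Menger determinants*, arXiv:1709.09329. Statement numbers refer to the arXiv text.
3. K. Aomoto and Y. Machida, *Generalization of Schläfli formula to the volume of a spherically faced simplex*, J. Math. Soc. Japan **72** (2020), 213–249; arXiv:1710.10735.
4. K. Aomoto and M. Ito, *Degeneration of hypergeometric integrals associated with hypersphere arrangement*, doi:10.24564/0002021001.
5. J. Gluza, K. Kajda and D. A. Kosower, *Towards a basis for planar two-loop integrals*, Phys. Rev. D **83** (2011), 045012.
6. Z. Bern, M. Enciso, H. Ita and M. Zeng, *Dual conformal symmetry, integration-by-parts reduction, differential equations and the nonplanar sector*, arXiv:1709.06055.
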